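\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Neumann P\'olya inequality: Constant curvature]{P\'olya's inequality for Neumann eigenvalues: The constant curvature case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove P\'olya's inequality for all Neumann eigenvalues of geodesic balls in the simply connected spaces of constant curvature, in every dimension, and of geodesic annuli in dimension two. On the sphere, the outer radius is at most that of a hemisphere. The proof uses a first order transformation which turns a Dirichlet condition into a Neumann condition while raising the angular momentum by one. It needs no special functions and no numerical verification. We also show that the inequality passes to warped products. This settles the Neumann part of P\'olya's conjecture for a family of Euclidean domains which contains the convex circular cones cut off by spheres centred at the vertex, as well as certain solid tori.
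\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the eigenvalues $0=\mu_0\le\mu_1\le\cdots$ of the Neumann problem
\begin{align}\label{eq:neu}
-\Delta u=\mu u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{align}
where $\Omega$ is a bounded domain in $\mathbb{M}^d_K$, the complete simply connected manifold of dimension $d\ge2$ and constant curvature $K\in\{-1,0,1\}$. Let $N_\Omega(\lambda):=\#\{j:\mu_j<\lambda\}$. We ask whether the leading term in Weyl's law is a lower bound at every energy, that is, whether
\begin{align}\label{eq:main}
N_\Omega(\lambda)\ge L_d\,|\Omega|\,\lambda^{d/2}\quad\text{for all }\lambda>0,\qquad L_d:=\frac{|\{\xi\in\R^d:|\xi|<1\}|}{(2\pi)^d}.
\end{align}
For $K=0$ this is the Neumann part of P\'olya's conjecture \cite{Po}.

Euclidean balls were treated in \cite{FLPS}, \cite{FLPS2} and \cite{Li1}. An explicit example shows what changes when $K\neq0$. On the hemisphere $\Sp^2_+$, the eigenvalue $k(k+1)$ has multiplicity $k+1$, so that
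\begin{align*}
N_{\Sp^2_+}(k(k+1))=\frac{k(k+1)}2=L_2\,|\Sp^2_+|\,k(k+1),\qquad k\ge1.
\end{align*}
Thus \eqref{eq:main} is an equality at infinitely many energies. On the whole sphere it is false, since $N_{\Sp^2}(k(k+1))=k^2$ and the right hand side equals $k(k+1)$. A proof which covers all caps up to the hemisphere must therefore use a restriction on the radius, and it cannot afford any loss. We work under the following assumption.

\begin{hyp}\label{hyp:1}
The domain $\Omega\subset\mathbb{M}^d_K$ is either
\begin{enumerate}
\item a geodesic ball of radius $R$, with $d\ge2$, in which case we put $r:=0$, or
\item an annulus bounded by concentric geodesic circles of radii $0<r<R$, with $d=2$.
\end{enumerate}
If $K=1$, then $R\le\pi/2$.
\end{hyp}

Our main result, Theorem \ref{th:main}, states that \eqref{eq:main} holds under Hypothesis \ref{hyp:1}. It follows from the intermediate inequalities
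\begin{align}\label{eq:inter}
N_\Omega(\lambda)\ \ge\ \frac1{(d-1)!}\Big(\sum_ja_j^{(d-1)/2}+\sum_jb_j^{(d-1)/2}\Big)\ \ge\ L_d\,|\Omega|\,\lambda^{d/2}.
\end{align}
The terms in \eqref{eq:inter} have the following meaning:
\begin{itemize}
\item We fix $\lambda$, separate variables and regard the angular eigenvalue as the spectral parameter. The numbers $-a_j$ are the negative eigenvalues of the resulting radial operator with a Neumann condition at the outer radius. The numbers $-b_j$ are those with a Dirichlet condition there.
\item Problem \eqref{eq:neu} contains no Dirichlet condition. The $b_j$ appear because Dirichlet trial functions of angular momentum $l-1$ can be converted into Neumann trial functions of angular momentum $l$.
\item Together, the two families make up the negative spectrum of one operator on the doubled radial interval. There the outer boundary has disappeared, and lower bounds with the exact Weyl constant are available.
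\item On $\Sp^2_+$ with $\lambda=k(k+1)$, the $\sqrt{a_j}$ are $k,k-2,\dots$ and the $\sqrt{b_j}$ are $k-1,k-3,\dots$. Both inequalities in \eqref{eq:inter} are then equalities.
\end{itemize}

We turn to earlier work. For $K=0$, inequality \eqref{eq:main} holds for tiling domains \cite{Po}, \cite{Ke}, and it holds for all domains up to a constant factor \cite{Kr}. Filonov, Levitin, Polterovich and Sher proved it for the disk \cite{FLPS}. Balls of higher dimension are covered by \cite{FLPS2} and \cite{Li1}, planar annuli by Dai and Sun \cite{DS}, and Euclidean shells by Li \cite{Li2}. Baur \cite{Ba} obtained an exact counting formula for the disk, and Tang and Wang \cite{TW} proved \eqref{eq:main} for all simply connected planar Lipschitz domains. In particular, the case $K=0$ of Theorem \ref{th:main} is known, and there we only contribute a short proof. For $K=1$, hemispheres were treated through their explicit spectrum by B\'erard and Besson \cite{BB} and by Freitas, Mao and Salavessa \cite{FMS}. We know of no published proof for the remaining balls and annuli with $K=\pm1$.

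The proof combines the transfer inequality of Lemma \ref{lem:transfer} with the moment bound of Proposition \ref{prop:moment}. Its ingredients have classical sources. Angular momentum was used as a spectral parameter in counting problems by Glaser, Grosse and Martin \cite{GGM}, and it plays the same role in \cite{Ba}. The first order operators come from the factorization method \cite{IH}. The idea of passing from a Dirichlet to a Neumann problem by differentiation goes back to Payne \cite{Pa} and to Levine and Weinberger \cite{LW}. The moment bound rests on the trace inequality of \cite{GGM} and \cite{Sc} when $d=2$, and on a weighted version of Kr\"oger's plane wave argument \cite{Kr} when $d\ge3$.

{\it Comparison with the Euclidean proofs:} Our argument differs from those for Euclidean balls and annuli in three respects.
\begin{itemize}
\item Those proofs rely on Bessel functions, through phase estimates or through recurrence relations and sum rules. We never solve the radial equation, and we never estimate an individual eigenvalue.
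\item All energies are treated at once, so no range of parameters has to be checked separately.
\item Constant curvature is used only in Lemma \ref{lem:transfer}. The restriction $R\le\pi/2$ enters there through the sign of one boundary term.
\end{itemize}

The spherical case has consequences for the original conjecture. In Theorem \ref{th:warp} we show that \eqref{eq:main} passes from a manifold of dimension at least two to its warped products with Euclidean open sets. For Cartesian products this is due to Laptev \cite{La}. We deduce \eqref{eq:main} for the following Euclidean domains, among others (see Corollary \ref{cor:cone}):
\begin{itemize}
\item the intersection of a convex circular cone in $\R^n$, $n\ge3$, with a ball or a shell centred at its vertex;
\item the solid tori in $\R^3$ given in spherical coordinates by $0<\rho_1<\rho<\rho_2$ and $0<\theta_1<\theta<\theta_2\le\pi/2$, where $\theta$ is the polar angle.
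\end{itemize}

These results fall well short of P\'olya's conjecture for general domains, or even for general solids of revolution. We also do not treat shells with $K\ne0$ and $d\ge3$; see Remark \ref{rem:shell}.

\section{Notation}\label{sec:not}

We put $q:=d-1$. For $K=-1,0,1$ we let $s(\rho)$ be $\sinh\rho$, $\rho$, $\sin\rho$ respectively, and $c:=s'$. Then
\begin{align}\label{eq:sc}
c^2+Ks^2=1,\qquad c'=-Ks.
\end{align}
In polar coordinates the metric is $d\rho^2+s(\rho)^2g_{\Sp^q}$, so that $|\Omega|=|\Sp^q|\int_r^Rs^q\,d\rho$. Hypothesis \ref{hyp:1} gives $c\ge0$ on $[0,R]$.

The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. By the min-max principle, $N_\Omega(\lambda)$ is the index of $\int_\Omega(|\nabla u|^2-\lambda|u|^2)$ on $H^1(\Omega)$. For an irregular open set we take this as the definition, allowing the value $+\infty$. All our forms have real coefficients, so their real and complex indices agree. Functions are real valued, except in Section \ref{sec:waves}.

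The eigenvalues of $-\Delta$ on $\Sp^q$ are $E_l:=l(l+q-1)$, $l\ge0$. The multiplicity of $E_l$ is
\begin{align}\label{eq:mult}
h_l+h_{l-1},\qquad\text{where }h_l:=\binom{l+q-1}{q-1},\quad h_{-1}:=0.
\end{align}
The two terms count the spherical harmonics which are even and odd under a reflection.

We need two identities for the Weyl constants:
\begin{align}\label{eq:L}
L_q\,|\Sp^q|=\frac2{q!},\qquad \frac{L_q}{(2\pi)^m}\int_{\R^m}(\lambda-|\xi|^2)_+^{q/2}\,d\xi=L_{q+m}\,\lambda^{(q+m)/2}.
\end{align}
The first follows from the duplication formula for the Gamma function. The second is Fubini's theorem for a ball in $\R^{q+m}$.

\section{Set-up and preliminaries}\label{sec:setup}

Fix $\lambda>0$ and assume Hypothesis \ref{hyp:1}. Let $\mathcal H:=L^2((0,R),s^{q-2}d\rho)$ and
\begin{align*}
\V:=\Big\{u\in\mathcal H\cap H^1_{\rm loc}(0,R]:\int_0^R(u')^2s^q\,d\rho<\infty\Big\},\qquad \V_0:=\{u\in\V:u(R)=0\}.
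\end{align*}
For $l\ge0$ and $u\in\V$ we set
\begin{align}\label{eq:Q}
\Q_l(u):=\int_0^R\Big((u')^2+\frac{E_l}{s^2}\,u^2-\lambda1_{(r,R)}u^2\Big)s^q\,d\rho=\Q_0(u)+E_l\|u\|_{\mathcal H}^2.
\end{align}
For an annulus, the form thus includes the energy of $u$ in the hole but not its mass there. Since $s$ is bounded, $\Q_0$ is closed and bounded below in $\mathcal H$, both on $\V$ and on $\V_0$.

\begin{definition}\label{def:n}
We denote by $n_l^N$ the index of $\Q_l$ on $\V$, and by $n_l^D$ its index on $\V_0$.
\end{definition}

\begin{lemma}\label{lem:dense}
Functions vanishing near $0$ are dense in $\V$ and in $\V_0$ for the form norm. The indices $n_l^N$ and $n_l^D$ are finite.
\end{lemma}

\begin{proof}
Let $\eta_\varepsilon$ vanish on $(0,\varepsilon]$, equal $1$ on $[2\varepsilon,R]$ and be affine in between. Since $s(\rho)\le C\rho$, we have
\begin{align*}
\int_0^R(\eta_\varepsilon')^2u^2s^q\,d\rho\le 4C^2\int_0^{2\varepsilon}u^2s^{q-2}\,d\rho\to0 .
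\end{align*}
Hence $\eta_\varepsilon u\to u$ in the form norm. A function of $\V$ which vanishes near $0$ defines a radial function in $H^1(B_R)$, where $B_R$ is the full geodesic ball. If $\Q_l(u)<0$, then $\int_{B_R}(|\nabla u|^2-\lambda u^2)<0$. So the indices are at most $N_{B_R}(\lambda)$.
\end{proof}

It follows that the negative spectra of the operators in $\mathcal H$ defined by $\Q_0$ on $\V$ and on $\V_0$ consist of finitely many eigenvalues. We call them $-a_j$ and $-b_j$ respectively. By \eqref{eq:Q},
\begin{align}\label{eq:count}
n_l^N=\#\{j:a_j>E_l\},\qquad n_l^D=\#\{j:b_j>E_l\}.
\end{align}

\begin{lemma}\label{lem:sep}
We have $N_\Omega(\lambda)\ge\sum_{l\ge0}h_l\,(n^N_l+n^N_{l+1})$.
\end{lemma}

\begin{proof}
Let $(Y_{l,i})_i$ be an orthonormal basis of the spherical harmonics of degree $l$. Choose $F_l\subset\V$ of dimension $n_l^N$ on which $\Q_l$ is negative definite. Consider $U=\sum_{l,i}u_{l,i}(\rho)Y_{l,i}$, with $u_{l,i}\in F_l$ not all zero. The integrand in \eqref{eq:Q} is nonnegative on $(0,r)$, and therefore
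\begin{align*}
\int_\Omega(|\nabla U|^2-\lambda U^2)\le\sum_{l,i}\Q_l(u_{l,i})<0.
\end{align*}
In particular $U|_\Omega\ne0$. By \eqref{eq:mult}, $N_\Omega(\lambda)\ge\sum_l(h_l+h_{l-1})n_l^N$, which is the claim.
\end{proof}

The next lemma is P\'olya's inequality for the hemisphere $\Sp^q_+$ (see \cite{BB}, \cite{FMS}). We include its proof.

\begin{lemma}\label{lem:hemi}
For every $a>0$ we have $\sum_{l:E_l<a}h_l\ge a^{q/2}/q!$.
\end{lemma}

\begin{proof}
Let $k\ge1$ be the least integer with $E_k\ge a$. The sum equals
\begin{align*}
\sum_{l=0}^{k-1}h_l=\frac{k(k+1)\cdots(k+q-1)}{q!}.
\end{align*}
For $0\le i\le q-1$ we have $(k+i)(k+q-1-i)\ge E_k$. Multiplying these inequalities shows that the numerator is at least $E_k^{q/2}\ge a^{q/2}$.
\end{proof}

The Dirichlet problem enters through the following result, which is proved in Section \ref{sec:change}.

\begin{lemma}[\bf The transfer inequality]\label{lem:transfer}
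For every $l\ge1$ we have $n_l^N\ge n_{l-1}^D$.
\end{lemma}

\begin{remark}
For the Euclidean disk, the lemma says that the $k$-th positive zero of $J_l'$ does not exceed the $k$-th positive zero of $J_{l-1}$. The transformation used below then reduces to the identity $(\rho^lJ_l)'=\rho^lJ_{l-1}$.
\end{remark}

\section{The change of boundary condition}\label{sec:change}

Fix $l\ge1$ and define
\begin{align*}
Ag:=g'-(l-1)\frac cs\,g,\qquad Bf:=f'+(l+q-1)\frac cs\,f,\qquad \Lambda:=\lambda-K(l-1)(l+q-1).
\end{align*}
For $0<t<R$ with $t\ge r$, we write $\langle\cdot,\cdot\rangle_t$ and $\|\cdot\|_t$ for the scalar product and the norm of $L^2((t,R),s^qd\rho)$. We denote by $\Q_l^t$ the part of the integral \eqref{eq:Q} which is taken over $(t,R)$.

\begin{lemma}\label{lem:ibp}
Let $f,g\in H^1(t,R)$ with $g(R)=0$. Then
\begin{align}
\Q^t_{l-1}(g)&=\|Ag\|_t^2-\Lambda\|g\|_t^2-(l-1)(cs^{q-1}g^2)(t),\label{eq:A}\\
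\Q^t_l(f)&\le\|Bf\|_t^2-\Lambda\|f\|_t^2+(l+q-1)(cs^{q-1}f^2)(t),\label{eq:B}\\
\langle Bf,g\rangle_t&=-\langle f,Ag\rangle_t-(s^qfg)(t).\label{eq:AB}
\end{align}
\end{lemma}

The proof is an integration by parts and is given in Section \ref{sec:rules}. What matters is that the same constant $\Lambda$ occurs in \eqref{eq:A} and \eqref{eq:B}.

\begin{lemma}\label{lem:step}
Let $f,g$ be as in Lemma \ref{lem:ibp}. If $\Lambda>0$ and $Bf=-\Lambda g$ on $(t,R)$, then
\begin{align}\label{eq:step}
\Q_l^t(f)-\Lambda\Q_{l-1}^t(g)\le\Big(\Lambda(l-1)cs^{q-1}g^2+2\Lambda s^qfg+(l+q-1)cs^{q-1}f^2\Big)(t).
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:AB} we have $\Lambda\|g\|_t^2=\langle f,Ag\rangle_t+(s^qfg)(t)$. Hence
\begin{align*}
\Lambda^{-1}\|Bf\|_t^2-\|f\|_t^2&=2\langle f,Ag\rangle_t-\|f\|_t^2-\Lambda\|g\|_t^2+2(s^qfg)(t)\\
&\le\|Ag\|_t^2-\Lambda\|g\|_t^2+2(s^qfg)(t).
\end{align*}
Multiply by $\Lambda$, then use \eqref{eq:B} on the left and \eqref{eq:A} on the right.
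\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
We may assume $n_{l-1}^D\ge1$. Choose $F\subset\V_0$ of dimension $n_{l-1}^D$ on which $\Q_{l-1}$ is negative definite. By Lemma \ref{lem:dense} we may suppose that all $g\in F$ vanish on a common interval $(0,\varepsilon]$. We will show that $\Lambda>0$ and construct a linear map $F\to\V$, $g\mapsto f$, with
\begin{align}\label{eq:goal}
\Q_l(f)\le\Lambda\Q_{l-1}(g).
\end{align}
Such a map is injective and $\Q_l$ is negative definite on its range, so the lemma follows.

{\it Case 1: The ball.} Take $t=\varepsilon$. For $g\in F\setminus\{0\}$, formula \eqref{eq:A} gives
\begin{align*}
0>\Q_{l-1}(g)\ge-\Lambda\|g\|_t^2,
\end{align*}
so $\Lambda>0$. Let $f=0$ on $(0,t]$, and let $f$ solve the linear equation $Bf=-\Lambda g$ on $(t,R)$ with $f(t)=0$. Then $f\in\V$ and the right hand side of \eqref{eq:step} vanishes. This proves \eqref{eq:goal}.

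{\it Case 2: The annulus.} Here $q=1$ and $E_l=l^2$, and we take $t=r$. In the hole we have
\begin{align}\label{eq:hole}
\Q_{l-1}(g)-\Q^r_{l-1}(g)=\int_0^r\Big(s(g')^2+\frac{(l-1)^2}{s}g^2\Big)d\rho\ge(l-1)g(r)^2,
\end{align}
because the integrand is at least $(l-1)(g^2)'$. If $K\le0$, then $\Lambda\ge\lambda>0$. If $K=1$, then $c(r)\le1$, so \eqref{eq:A} and \eqref{eq:hole} give $\Q_{l-1}(g)\ge-\Lambda\|g\|_r^2$. Again $\Lambda>0$.

Let $f$ solve $Bf=-\Lambda g$ on $(r,R)$, with initial value and extension to the hole given by
\begin{align*}
f(r):=-\frac{\Lambda s(r)g(r)}{l(1+c(r))},\qquad f(\rho):=f(r)\exp\Big(-l\int_\rho^r\frac{dx}{s(x)}\Big),\quad 0<\rho<r.
\end{align*}
On $(0,r)$ we have $f'=lf/s$, so that $s(f')^2+l^2f^2/s=l(f^2)'$. As $f(0+)=0$, this shows that $f\in\V$ and $\Q_l(f)-\Q_l^r(f)=lf(r)^2$. Together with \eqref{eq:step} and \eqref{eq:hole} we obtain, with the functions on the right evaluated at $r$,
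\begin{align*}
\Q_l(f)-\Lambda\Q_{l-1}(g)&\le\Lambda(l-1)(c-1)g^2+2\Lambda sfg+l(1+c)f^2\\
&=\Lambda g^2\Big((l-1)(c-1)-\frac{\Lambda s^2}{l(1+c)}\Big)=-\frac{\Lambda\lambda s^2g^2}{l(1+c)}\le0.
\end{align*}
The last equality uses $\Lambda s^2=\lambda s^2-l(l-1)(1-c^2)$, which follows from \eqref{eq:sc}. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use two lower bounds for eigenvalue moments. Both are proved in the Appendix. The first is due to Glaser, Grosse and Martin \cite{GGM} and to Schmincke \cite{Sc}.

\begin{lemma}\label{lem:trace}
Let $V\ge0$ be bounded and integrable on $\R$. Suppose that the negative spectrum of $-d^2/d\tau^2-V$ consists of finitely many eigenvalues $-\kappa_j^2$, $\kappa_j>0$. Then $\sum_j\kappa_j\ge\frac14\int_\R V\,d\tau$.
\end{lemma}

For the second, let $q\ge2$, let $G\subset\R^m$ be a nonempty bounded open set, and let $w:G\to(0,\infty)$ be continuous and bounded. In $L^2(G,w^{q-2}dx)$ we consider the closed semibounded form
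\begin{align}\label{eq:P}
\mathcal P(u):=\int_G(|\nabla u|^2-\lambda|u|^2)\,w^q\,dx,
\end{align}
defined on those $u$ in this space which belong to $H^1_{\rm loc}(G)$ and satisfy $\int_G|\nabla u|^2w^q<\infty$.

\begin{lemma}\label{lem:waves}
Suppose that $\mathcal P$ has finite index, and let $-\beta_j$ be its negative eigenvalues. Then
\begin{align*}
L_q\sum_j\beta_j^{q/2}\ge L_{q+m}\,\lambda^{(q+m)/2}\int_Gw^q\,dx.
\end{align*}
\end{lemma}

We apply these bounds after reflecting the radial problem across the outer boundary.

\begin{proposition}\label{prop:moment}
Under Hypothesis \ref{hyp:1},
\begin{align*}
\frac1{q!}\Big(\sum_ja_j^{q/2}+\sum_jb_j^{q/2}\Big)\ge L_d\,|\Omega|\,\lambda^{d/2}.
\end{align*}
\end{proposition}

\begin{proof}
{\it Part 1: $d=2$.} Put $\tau:=-\int_\rho^Rdx/s(x)\in(-\infty,0)$. In this variable $\mathcal H=L^2(-\infty,0)$, $\V=H^1(-\infty,0)$ and
\begin{align*}
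\Q_0(u)=\int_{-\infty}^0\big((\partial_\tau u)^2-Vu^2\big)\,d\tau,\qquad V:=\lambda\,s(\rho)^2\,1_{(r,R)}(\rho).
\end{align*}
Extend $V$ to an even function on $\R$. The operator $-d^2/d\tau^2-V$ splits into its even and odd parts, whose negative eigenvalues are the $-a_j$ and the $-b_j$. By Lemma \ref{lem:trace},
\begin{align*}
\sum_j\sqrt{a_j}+\sum_j\sqrt{b_j}\ge\frac14\int_\R V\,d\tau=\frac\lambda2\int_r^Rs\,d\rho=\frac{\lambda|\Omega|}{4\pi}.
\end{align*}

{\it Part 2: $d\ge3$.} Now $r=0$ and $q\ge2$. Take $m=1$, $G=(0,2R)$ and $w(x):=s(\min\{x,2R-x\})$. The form $\mathcal P$ is invariant under the reflection $x\mapsto2R-x$. The negative eigenvalues of its even and odd parts are again the $-a_j$ and the $-b_j$. Lemma \ref{lem:waves} gives
\begin{align*}
\sum_ja_j^{q/2}+\sum_jb_j^{q/2}\ge\frac{2L_d}{L_q}\,\lambda^{d/2}\int_0^Rs^q\,d\rho.
\end{align*}
The result follows because $2/L_q=q!\,|\Sp^q|$ by \eqref{eq:L}.
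\end{proof}

We can now prove the result announced in \eqref{eq:main}.

\begin{theorem}\label{th:main}
Under Hypothesis \ref{hyp:1}, we have $N_\Omega(\lambda)\ge L_d|\Omega|\lambda^{d/2}$ for all $\lambda>0$. Consequently,
\begin{align*}
\mu_j\le\Big(\frac{j}{L_d|\Omega|}\Big)^{2/d},\qquad j\ge1.
\end{align*}
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:sep}, Lemma \ref{lem:transfer}, formula \eqref{eq:count} and Lemma \ref{lem:hemi}, in this order:
\begin{align*}
N_\Omega(\lambda)&\ge\sum_{l\ge0}h_l(n_l^N+n_{l+1}^N)\ge\sum_{l\ge0}h_l(n_l^N+n_l^D)\\
&=\sum_j\sum_{l:E_l<a_j}h_l+\sum_j\sum_{l:E_l<b_j}h_l\ge\frac1{q!}\Big(\sum_ja_j^{q/2}+\sum_jb_j^{q/2}\Big).
\end{align*}
This is the first inequality in \eqref{eq:inter}, and Proposition \ref{prop:moment} is the second. For the last statement take $\lambda=\mu_j$ and use $N_\Omega(\mu_j)\le j$.
\end{proof}

\begin{remark}\label{rem:shell}
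Lemma \ref{lem:trace} allows the potential to vanish in the hole, whereas Lemma \ref{lem:waves} needs the same weight in both terms of \eqref{eq:P}. This is why annuli are included in dimension two only.
\end{remark}

\subsection{Warped products and Euclidean cones}

Let $Z$ be the interior of a compact Riemannian manifold with smooth boundary, of dimension $q\ge2$. Let $G$ and $w$ be as in \eqref{eq:P}, with $w$ smooth. We denote by $G\times_wZ$ the product $G\times Z$ with the metric $dx^2+w(x)^2g_Z$.

\begin{theorem}\label{th:warp}
If $N_Z(a)\ge L_q|Z|a^{q/2}$ for all $a>0$, then $M:=G\times_wZ$ satisfies
\begin{align*}
N_M(\lambda)\ge L_{q+m}\,|M|\,\lambda^{(q+m)/2}\quad\text{for all }\lambda>0.
\end{align*}
\end{theorem}

\begin{proof}
If $\mathcal P$ has infinite index, then functions of $x$ alone show that $N_M(\lambda)=\infty$. Otherwise, let $\varphi_j$ be eigenfunctions for the eigenvalues $-\beta_j$, orthonormal in $L^2(G,w^{q-2}dx)$. Let $Y_j$ belong to the span of the Neumann eigenfunctions of $Z$ with eigenvalue less than $\beta_j$. Then $U:=\sum_j\varphi_jY_j\in H^1(M)$. The $\varphi_j$ are also orthogonal for $\mathcal P$, so
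\begin{align*}
\int_M(|\nabla U|^2-\lambda U^2)&=\int_Z\int_G\Big((|\nabla_xU|^2-\lambda U^2)w^q+|\nabla_ZU|^2w^{q-2}\Big)\\
&=\sum_j\int_Z(|\nabla Y_j|^2-\beta_jY_j^2).
\end{align*}
This is negative unless all the $Y_j$ vanish. Hence
\begin{align*}
N_M(\lambda)\ge\sum_jN_Z(\beta_j)\ge L_q|Z|\sum_j\beta_j^{q/2}.
\end{align*}
Since $|M|=|Z|\int_Gw^q\,dx$, Lemma \ref{lem:waves} completes the proof.
\end{proof}

\begin{cor}\label{cor:cone}
Let $q\ge2$, and let $Z\subset\Sp^q$ be a cap of radius at most $\pi/2$. If $q=2$, then $Z$ may also be a geodesic annulus of outer radius at most $\pi/2$. Let $m\ge1$, and let $G\subset(0,\infty)\times\R^{m-1}$ be any nonempty bounded open set. Then the Neumann part of P\'olya's conjecture holds for
\begin{align*}
\{(\rho\,\omega,z):\ \omega\in Z,\ (\rho,z)\in G\}\subset\R^{q+m}.
\end{align*}
\end{cor}

\begin{proof}
This set is isometric to $G\times_wZ$ with $w(\rho,z)=\rho$. Apply Theorem \ref{th:main} to $Z$, with $K=1$, and then Theorem \ref{th:warp}.
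\end{proof}

The cones and solid tori of the Introduction correspond to $m=1$ and an interval $G$.

\section{Appendix}

\subsection{Integration by parts: The proof of Lemma \ref{lem:ibp}}\label{sec:rules}

Let $\alpha\in\R$ and $u\in H^1(t,R)$. By \eqref{eq:sc} we have $(cs^{q-1})'=(q-1)c^2s^{q-2}-Ks^q$. We expand the square below, integrate the mixed term by parts and substitute $c^2=1-Ks^2$. This gives
\begin{align*}
\Big\|u'+\alpha\frac csu\Big\|_t^2=&\int_t^R\Big((u')^2+\frac{\alpha(\alpha-q+1)}{s^2}u^2-K\alpha(\alpha-q)u^2\Big)s^q\,d\rho\\
&+\alpha(cs^{q-1}u^2)(R)-\alpha(cs^{q-1}u^2)(t).
\end{align*}
For $\alpha=1-l$ we have $\alpha(\alpha-q+1)=E_{l-1}$, and for $\alpha=l+q-1$ we have $\alpha(\alpha-q+1)=E_l$. In both cases $\alpha(\alpha-q)=(l-1)(l+q-1)$.

The first choice, with $u=g$, gives \eqref{eq:A}. The second, with $u=f$, gives \eqref{eq:B} as an equality with the additional term $-(l+q-1)(cs^{q-1}f^2)(R)$ on the right. This term is nonpositive because $c(R)\ge0$. Finally, \eqref{eq:AB} follows by integrating the identity $(s^qfg)'=s^q(gBf+fAg)$.\hfill$\Box$

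\subsection{Commutation: The proof of Lemma \ref{lem:trace}}

For completeness we recall Schmincke's argument \cite{Sc}. Suppose first that $V$ is bounded and compactly supported, of arbitrary sign. Then $H:=-d^2/d\tau^2-V$ has finitely many negative eigenvalues $-\kappa_1^2<\dots<-\kappa_n^2$, and we argue by induction on $n$.

If $n=0$, we test the inequality $H\ge0$ on $\eta(\tau/T)$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $0$. Letting $T\to\infty$ gives $\int V\le0$.

If $n\ge1$, let $\varphi>0$ be the ground state and $y:=\varphi'/\varphi$. The function $y$ is Lipschitz and satisfies $y'+y^2=\kappa_1^2-V$. It equals $\kappa_1$ near $-\infty$ and $-\kappa_1$ near $+\infty$. The operator $D:=d/d\tau-y$, with domain $H^1(\R)$, satisfies
\begin{align*}
D^*D=H+\kappa_1^2,\qquad DD^*=-\frac{d^2}{d\tau^2}-V_1+\kappa_1^2,\qquad V_1:=V+2y'.
\end{align*}
The kernel of $D$ is spanned by $\varphi$. The kernel of $D^*$ is trivial, since $1/\varphi\notin L^2$. Hence the negative eigenvalues of $-d^2/d\tau^2-V_1$ are exactly $-\kappa_2^2,\dots,-\kappa_n^2$. The potential $V_1$ is bounded and compactly supported, and $\int V_1=\int V-4\kappa_1$. This completes the induction.

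For $V$ as in the lemma, apply the result to $V1_{(-T,T)}\le V$. By the min-max principle, $\sum_j\kappa_j\ge\frac14\int_{-T}^TV$. Now let $T\to\infty$.\hfill$\Box$

\subsection{Plane waves: The proof of Lemma \ref{lem:waves}}\label{sec:waves}

We use the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si}. For $2\le k<\infty$ it bounds the Schatten norm of order $k$ on $L^2(\R^m)$ as follows:
\begin{align}\label{eq:KSS}
\|v(x)\,\phi(-i\nabla)\|_{\mathfrak S_k}^k\le(2\pi)^{-m}\int|v|^k\,dx\int|\phi|^k\,d\xi.
\end{align}

Put $p:=q/2\ge1$ and
\begin{align*}
I:=(2\pi)^{-m}\int_Gw^q\,dx\int_{\R^m}(\lambda-|\xi|^2)_+^p\,d\xi.
\end{align*}
By \eqref{eq:L}, we must show that $\sum_j\beta_j^p\ge I$.

Let $\varphi_j$ be orthonormal eigenfunctions for the $-\beta_j$, and put $v:=w^{p-1}1_G$. The functions $\psi_j:=v\varphi_j$ are orthonormal in $L^2(\R^m)$. Since $q\ge2$ and both $G$ and $w$ are bounded, the plane wave $e_\xi(x):=e^{i\xi\cdot x}$ lies in the domain of $\mathcal P$. Discarding the nonnegative part of the spectrum, we get
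\begin{align}\label{eq:pw}
(\lambda-|\xi|^2)\int_Gw^q\,dx=-\mathcal P(e_\xi)\le\sum_j\beta_j\Big|\int_{\R^m}e^{-i\xi\cdot x}\,v\psi_j\,dx\Big|^2.
\end{align}
Let $\gamma(\xi):=(\lambda-|\xi|^2)^{p-1}$ for $|\xi|^2<\lambda$, and $\gamma(\xi):=0$ otherwise. We multiply \eqref{eq:pw} by $(2\pi)^{-m}\gamma(\xi)$ and integrate. This yields
\begin{align*}
I\le\sum_j\beta_j\langle\psi_j,\Gamma\psi_j\rangle,\qquad\Gamma:=v\,\gamma(-i\nabla)\,v\ge0.
\end{align*}

If $p=1$, then $\Gamma\le1$ and we are done. If $p>1$, let $p':=p/(p-1)$. Then $v^{2p'}=w^q1_G$ and $\gamma^{p'}=(\lambda-|\xi|^2)_+^p$. Inequality \eqref{eq:KSS}, with $\phi=\gamma^{1/2}$ and $k=2p'$, gives $\operatorname{Tr}\Gamma^{p'}\le I$. By Jensen's inequality,
\begin{align*}
\sum_j\langle\psi_j,\Gamma\psi_j\rangle^{p'}\le\sum_j\langle\psi_j,\Gamma^{p'}\psi_j\rangle\le I.
\end{align*}
H\"older's inequality now gives $I\le(\sum_j\beta_j^p)^{1/p}I^{1/p'}$. As $0<I<\infty$, this is the required bound.\hfill$\Box$

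\end{document}
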